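# Sharp bounds on photon ring fluxes from thin disks in Loop Quantum Gravity self-dual black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux ratio $F_n/F_{n+1}$ of consecutive photon rings tends to $e^\gamma$, where $\gamma$ is the Lyapunov exponent, but at low order it depends on the emission of the disk. We determine its exact range over all radial emission profiles of a face-on thin disk, at every order $n$. We prove that the demagnification between consecutive images increases strictly with the emission radius, so that the range is an open interval fixed by the edges of the lensing bands. The result holds for the self-dual black holes of Loop Quantum Gravity with polymeric parameter $0\le P\le 2/3$, and for all Reissner–Nordström black holes. In the Schwarzschild case $19.20<F_1/F_2<54.44$ and $22.88<F_2/F_3<24.09$, and the rings carry less than $27.5\%$ of the total flux. We compute the shift of these intervals at first order in $P$ and identify which measured ratios would exclude the Schwarzschild geometry for every profile.

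## I. Introduction

Light passing close to a black hole can wind around it several times before escaping. A thin accretion disk therefore appears as a direct image ($n=0$) together with a sequence of photon rings ($n\ge1$) [1,2]. For large $n$ their fluxes obey $F_n/F_{n+1}\to e^{\gamma}$, where $\gamma$ depends only on the geometry at the photon sphere [2–4]. This makes the ratio an attractive test of strong gravity.

Only the first few rings are realistic observational targets, however, and for them the ratio also depends on the source. This dependence has been explored by sampling. Da Silva et al. [5] computed $F_1/F_2$ for selected profiles in several geometries. Kocherlakota et al. [6] estimated the error made when $\gamma$ is inferred from ring diameters and widths. More recent work constrains $\gamma$ through energy conditions [7] and uses the first two rings as a proxy for it [8]. To our knowledge, the set of values that the ratio can take at finite $n$ has not been determined, even for the Schwarzschild black hole.

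This set is needed to test quantum-corrected geometries such as Modesto's self-dual black hole [9], derived within Loop Quantum Gravity (LQG). Its lensing was first studied by Sahu, Lochan and Narasimha [10]. Patiño Pomares and Rubiera-Garcia [11] computed $F_1/F_2$ for ten emission profiles at $P=0.04$ and $P=0.08$, the latter being the bound from the shadow of Sgr A* [12]. For each profile they found a smaller ratio than in the Schwarzschild case. Such a comparison tests the geometry only if the profile is known.

In this work we remove that assumption. We prove a monotonicity theorem for null geodesics and deduce from it the optimal bounds on $F_n/F_{n+1}$ for arbitrary profiles and all $n$. The proof uses no strong-deflection approximation and no expansion in $P$.

Sec. II introduces the geometries and Sec. III proves the monotonicity theorem. Sec. IV computes the quantities that enter the bounds, Sec. V applies them to disk images, and Sec. VI concludes.

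## II. Loop Quantum Gravity black holes

### A. Line element

We consider metrics $ds^2=-A\,dt^2+B\,dr^2+C\,d\Omega^2$. The self-dual black hole [9] has

$$
A=\frac{(r-r_+)(r-r_-)(r+r_*)^2}{r^4+a_0^2},\qquad AB=\frac{(r+r_*)^4}{r^4},\qquad C=r^2+\frac{a_0^2}{r^2}, \tag{1}
$$

where $r_+=2M/(1+P)^2$, $r_*=Pr_+$, $r_-=P^2r_+$ and $0\le P<1$. We set $a_0=0$ unless stated otherwise.

Light rays are most simply described in terms of

$$
x=\int_r^\infty\frac{\sqrt{AB}}{C}\,dr,\qquad V(x)=\frac AC . \tag{2}
$$

Infinity is at $x=0$ and the horizon at a finite value $x_h$. Primes on $V$ denote $x$-derivatives.

### B. Effective potential

We call $V$ *admissible up to* $x_0$ if it has the following two properties.

**(A)** $V$ is analytic on $[0,x_h]$, with $V=x^2+O(x^3)$, $V'''(0)<0$ and $V(x_h)=0$. Its only critical point in $(0,x_h)$ is a nondegenerate maximum $x_m$, the photon sphere.

**(B)** $x_m\le x_0\le x_h$, and on $[0,x_0]$

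$$
V''''\ge0,\qquad xV''''\ge V''' . \tag{3}
$$

The Reissner–Nordström potential $V=x^2-2Mx^3+Q^2x^4$ has $V''''=24Q^2$ and $xV''''-V'''=12M$. It is thus admissible up to the horizon for all $|Q|\le M$. This includes the Schwarzschild case $P=0$.

For $P>0$, set $w=1+r_*/r$ and $N=2M/r_*=(1+P)^2/P>4$. The exterior is $1<w<1+P$, and

$$
x=\frac{w^3-1}{3r_*},\qquad r_*^2V=w^2(w-1)^2\left[w^2-N(w-1)\right]. \tag{4}
$$

One finds $r_*^2\,dV/dw=w(w-1)\Gamma$, where

$$
\Gamma=2w^2(3w-2)-N(w-1)(5w-2). \tag{5}
$$

Since $\Gamma(0)<0<\Gamma(1)$, $\Gamma(5/3)=(150-38N)/9<0$ and $\Gamma(2)<0$, this cubic has one simple root in each of $(0,1)$, $(1,5/3)$ and $(2,\infty)$. The middle root $w_m$ is the unique photon sphere. It lies outside the horizon because $V$ vanishes at both ends of the exterior.

Using $d/dx=r_*w^{-2}\,d/dw$ and $N>4$, we obtain

$$
V'''=\frac{4M}{w^7}\left[5w^3-12w^2+4+\frac{10w^3-4w^2}{N}\right]\le\frac{Mq_3}{w^7}, \tag{6}
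$$

$$
V''''=\frac{16Mr_*}{w^{10}}\left[-5w^3+15w^2-7-\frac{10w^3-5w^2}{N}\right]\ge\frac{4Mr_*q_4}{w^{10}}, \tag{7}
$$

with $q_3=30w^3-52w^2+16$ and $q_4=-30w^3+65w^2-28$. For $w\ge1$, $q_3$ is convex and $q_4$ is concave.

At $w=1,\ 7/5,\ 5/3$ the values of $q_3$ are $-6,\ -18/5,\ 94/9$, and those of $q_4$ are $7,\ 427/25,\ 41/3$. Hence $V''''>0$ on $[1,5/3]$ and $V'''<0$ on $[1,7/5]$. On the remaining interval $[7/5,5/3]$,

$$
\frac{w^7}{M}\,(xV''''-V''')\ \ge\ \frac43(1-w^{-3})\,q_4-q_3\ \ge\ \frac43\cdot\frac{218}{343}\cdot\frac{41}{3}-\frac{94}{9}>1 .
$$

We conclude that:

- For $P\le2/3$, the potential is admissible up to the horizon.
- For $2/3<P<1$, it is admissible down to $r=3r_*/2$, which lies inside the photon sphere.
- For $P\le2/5$, in addition, $V'''<0$ on the whole exterior.

A small minimal area does not change the first conclusion. In units $r_+=1$ and for $P\le2/3$, the two inequalities (3) hold with margins of order $P$ and of order one, respectively. All quantities are analytic in $(1/r,P,a_0^2)$ on a compact set, so $a_0$ perturbs them by $O(a_0^2)$. Property (A) is stable under such perturbations. Admissibility thus persists for $a_0^2\le c_0PM^4$, with a numerical constant $c_0>0$ that we do not compute.

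## III. Gravitational lensing

### A. Equations of null geodesic motion

We trace a ray backwards from the observer. Let $b$ be its impact parameter, $p=1/b$, and $X(\phi,p)$ the value of $x$ after the ray has swept an angle $\phi$. Dots denote $\phi$-derivatives at fixed $p$. With $v=\dot X$ and $f=-V'/2$,

$$
v^2=p^2-V(X),\qquad \ddot X=f(X),\qquad X(0,p)=0,\quad v(0,p)=p. \tag{8}
$$

Let $p_c=1/b_c=\sqrt{V(x_m)}$. Rays with $p<p_c$ return to infinity after an angle $\Phi_+$, and rays with $p>p_c$ reach the horizon after an angle $\Phi_-$.

The Jacobi field $J=\partial_pX$ satisfies

$$
\ddot J=f'J,\qquad J(0)=0,\quad\dot J(0)=1,\qquad v\dot J-fJ=p, \tag{9}
$$

where the last relation is the $p$-derivative of the first equation in (8). We first show that along every ray

$$
pJ\ge X. \tag{10}
$$

Let $G=xf'-f$, so that $G(0)=0$ and $G'=-xV'''/2$. The function $V'''$ starts negative and is nondecreasing on $[0,x_m]$, so $G$ first increases and then possibly decreases. Since $G(x_m)=-x_mV''(x_m)/2>0$, we have $G>0$ on $(0,x_m]$.

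While $0<X\le x_m$, we use

$$
\frac{d}{d\phi}\,(X\dot J-vJ)=G(X)\,J .
$$

As long as $J>0$, this shows that $J/X$ increases from its initial value $1/p$. Hence $J$ cannot vanish and (10) holds. If the ray returns to $X=0$, where $v=-p$, the same identity gives $J>0$ there.

If instead the ray crosses $x_m$, then $v>0$ and $f\ge0$ from that point on. Equations (8) and (9) give

$$
\frac{d}{d\phi}\,\frac{pJ-X}{v}=\frac{V+Xf}{v^2}\ge0 ,
$$

which completes the proof of (10).

It follows that $d\Phi_+/dp=J/p>0$, so $\Phi_+$ increases from $\pi$ to $\infty$ on $(0,p_c)$. Likewise $\Phi_-$ decreases from $\infty$ to $0$ on $(p_c,\infty)$. For fixed $\phi$, the rays still in the exterior therefore form an interval of $p$, on which $X$ increases from $0$ to $x_h$. Each pair $(\phi,x)$ thus determines a unique impact parameter $b(\phi,x)$.

### B. Monotonicity of the demagnification

Fix $k$ with $1\le k\le2$ and define

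$$
K(\phi,x)=b^{k-1}|\partial_xb|=\frac{1}{p^{k+1}J},\qquad \kappa=-\,\partial_\phi\log K\big|_x . \tag{11}
$$

For $k=2$, $K$ measures the image area of a narrow annulus of the source. For $k=1$ it measures the image width. The quantity $\kappa$ is the local rate of demagnification, and we now show that it decreases with $x$.

Introduce

$$
\sigma=\frac{\dot J}{J},\qquad \eta=\partial_p\log J,\qquad S=\partial_p\eta-\tfrac12\eta^2 .
$$

Here $S$ is the Schwarzian derivative of the map $p\mapsto X(\phi,p)$. Controlling a flow through its Schwarzian is a familiar device in one-dimensional dynamics, and sign conditions on higher derivatives of the force are standard in the theory of time maps [13].

A $\phi$-derivative at fixed $x$ equals $\partial_\phi-(v/J)\,\partial_p$. Therefore

$$
\kappa=\sigma-\frac vJ\left(\frac{k+1}{p}+\eta\right). \tag{12}
$$

Equation (9) gives $\dot\sigma=f'-\sigma^2$, $\ \frac{d}{d\phi}(v/J)=-p/J^2$ and $v\sigma-f=p/J$. We also have $\dot\eta=\partial_p\sigma$. Differentiating $v\sigma-f=p/J$ with respect to $p$ yields

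$$
\dot\sigma-\frac vJ\,\dot\eta=\frac{p\eta-1}{J^2}.
$$

Inserting these relations into the $\phi$-derivative of (12), we find

$$
\dot\kappa=\frac{k+2p\eta}{J^2}. \tag{13}
$$

A further derivative with respect to $p$ gives

$$
\partial_p\dot\kappa=-\frac{2}{J^2}\left(H+\frac32\,p\,\eta^2\right),\qquad H\equiv(k-1)\eta-pS. \tag{14}
$$

It remains to find the sign of $H$. The $p$-derivative of the equation for $\dot\sigma$ is $\ddot\eta=f''J-2\sigma\dot\eta$. Since $\dot S=\partial_p\dot\eta-\eta\dot\eta$,

$$
\ddot S=\partial_p\ddot\eta-\dot\eta^2-\eta\ddot\eta=f'''J^2-3\dot\eta^2-2\sigma\dot S .
$$

These two equations can be written as

$$
\frac{d}{d\phi}(J^2\dot\eta)=f''J^3,\qquad \frac{d}{d\phi}(J^2\dot S)=f'''J^4-3J^2\dot\eta^2 . \tag{15}
$$

Combining them gives the central identity

$$
\frac{d}{d\phi}(J^2\dot H)=\frac{J^3}{2}\Big[pJ\,V''''-(k-1)V'''\Big]+3pJ^2\dot\eta^2 . \tag{16}
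$$

A ray ending at $x\le x_0$ stays in $[0,x_0]$. By (10) and (3), the bracket in (16) is then at least

$$
(2-k)\,XV''''+(k-1)\,(XV''''-V''')\ \ge\ 0 .
$$

For the initial conditions, expand

$$
J=\phi-\frac{\phi^3}{6}+\frac{f''(0)\,p\,\phi^4}{12}+O(\phi^5),\qquad v=p\left[1-\frac{\phi^2}{2}+O(\phi^3)\right].
$$

These give $\eta=f''(0)\phi^3/12+O(\phi^4)$, $H=O(\phi^3)$ and, from (12), $\partial_p\kappa=O(\phi^2)$. Since $f''(0)>0$, the last term of (16) is strictly positive for small $\phi>0$.

Integrating (16) twice gives $H>0$. Integrating (14) then gives $\partial_p\kappa<0$, and hence $\partial_x\kappa=\partial_p\kappa/J<0$. Finally,

$$
\log\frac{K(\phi,x)}{K(\phi+\pi,x)}=\int_\phi^{\phi+\pi}\kappa(\psi,x)\,d\psi .
$$

We have proved the following.

**Theorem 1.** *Let $V$ be admissible up to $x_0$ and let $1\le k\le2$. For every $\phi>0$, the ratio $K(\phi,x)/K(\phi+\pi,x)$ is strictly decreasing in $x$ on $(0,x_0)$. Equivalently, it is strictly increasing in the emission radius.*

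## IV. Lensing observables

### A. Lyapunov exponent

The Lyapunov exponent per half-orbit is $\gamma=\pi\lambda$, with $\lambda^2=-V''(x_m)/2$. Put $\tau=1-1/w_m$. Eliminating $N$ with $\Gamma(w_m)=0$ gives the exact parametric expression

$$
\frac{P}{(1+P)^2}=\frac{\tau(1-\tau)(3+2\tau)}{2(1+2\tau)},\qquad \lambda^2=\frac{3-2\tau-8\tau^2-8\tau^3}{3+2\tau}. \tag{17}
$$

For $w>1$, $\Gamma$ decreases with $N$, and it crosses zero downwards at $w_m$. Hence $\tau$ increases with $P$, and $\gamma$ is strictly decreasing in $P$. At first order, (17) reproduces $\gamma=\pi(1-4P/9)$ [10,11].

### B. Multiple images

For a face-on disk, the image of order $n$ corresponds to $\phi_n=(n+\frac12)\pi$. Define

$$
\rho_n(x)=\frac{K(\phi_n,x)}{K(\phi_{n+1},x)},\qquad R_n^+=\rho_n(0),\qquad R_n^-=\rho_n(x_h), \tag{18}
$$

with the endpoint values understood as limits. Note that $R_0^+=\infty$, because $b(\pi/2,x)\to\infty$ as $x\to0$.

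At both endpoints $|v|=p$, so $K=b^k/|d\Phi_\pm/db|$. In terms of $\delta=1-b_c^2/b^2$, and up to a factor independent of $n$,

$$
K_n^\pm=\frac{(1-\delta)^{-(k+3)/2}}{|d\Phi_\pm/d\delta|}\quad\text{at}\quad\Phi_\pm(\delta)=\phi_n,\qquad R_n^\pm=\frac{K^\pm_n}{K^\pm_{n+1}}. \tag{19}
$$

Thus $R_n^\pm$ depend only on the scattering and plunge angles at the edges of the lensing bands.

For large $n$ we use the strong deflection limit [14]. Near the photon sphere write $V(x_m)-V=y^2$ and $dx=h(y)\,dy$, where $h$ is analytic and $h(0)=1/\lambda$. Integrating $h(y)/\sqrt{y^2-p_c^2\delta}$ term by term gives

$$
\Phi_\pm=\mathcal A(\delta)\log(1/|\delta|)+\mathcal B_\pm(\delta),
$$

where $\mathcal A$ and $\mathcal B_\pm$ are analytic at $\delta=0$ and $\mathcal A(0)=1/\lambda$. Consequently $K_n^\pm\propto e^{-n\gamma}[1+O(ne^{-n\gamma})]$, and

$$
R_n^\pm=e^\gamma\left[1+O(ne^{-n\gamma})\right]. \tag{20}
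$$

More can be said if $V$ is admissible up to the horizon and $V'''\le0$ throughout, as happens for $P\le2/5$. Then (15) gives $\eta\ge0$, and (13) gives $\dot\kappa>0$. For $x\ge x_m$ we have $v>0$, so

$$
\partial_\phi\kappa|_x=\dot\kappa-\frac vJ\,\partial_p\kappa>0 .
$$

Hence $\rho_n(x)$ increases with $n$. By Theorem 1 and (20) its limit is $e^\gamma$, so

$$
\rho_n(x)<\rho_{n+1}(x)<e^\gamma\qquad(x\ge x_m). \tag{21}
$$

### C. Values of the endpoints

**Schwarzschild case.** Set $M=1$, $\epsilon=p^2$ and $U=\epsilon-x^2+2x^3$. Direct differentiation shows that

$$
\left[\epsilon(1-27\epsilon)\partial_\epsilon^2+(1-54\epsilon)\partial_\epsilon-\tfrac{15}{4}\right]U^{-1/2}=\partial_x\!\left[\frac{15x^4-10x^3+\frac34x^2+(3\epsilon+\frac14)x-\frac\epsilon2}{U^{3/2}}\right].
$$

For $\Phi_-$ we integrate this from $0$ to $1/2$. For $\Phi_+$ we integrate along a contour that leaves $0$, encircles the turning point and returns. With $\delta=1-27\epsilon$, the result is

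$$
\frac{d}{d\delta}\left[\delta(1-\delta)\frac{d\Phi_\pm}{d\delta}\right]-\frac5{36}\Phi_\pm=\frac{c_\pm}{\sqrt{1-\delta}},\qquad c_+=\frac1{3\sqrt3},\quad c_-=\frac1{2\sqrt3}. \tag{22}
$$

For $\Phi_+$ this is the Picard–Fuchs equation of Sasaki and Suzuki [15].

It is known [2,14] that $\Phi_\pm=\log(\Lambda_\pm/|\delta|)+o(1)$, with $\Lambda_+=432(2-\sqrt3)^2$ and $\Lambda_-=432(2-\sqrt3)^3$. This fixes the solution for $|\delta|<1$:

$$
\Phi_\pm=\sum_{j\ge0}\delta^j\left[s_j\log\frac{\Lambda_\pm}{|\delta|}+u_j^\pm\right],\qquad s_0=1,\quad u_0^\pm=0. \tag{23}
$$

With $\omega_j=(j+\frac16)(j+\frac56)$, the coefficients obey

$$
(j+1)^2s_{j+1}=\omega_js_j,
$$

$$
(j+1)^2u^\pm_{j+1}=\omega_ju^\pm_j+2(j+1)s_{j+1}-(2j+1)s_j+\frac{c_\pm}{4^{j}}\binom{2j}{j}.
$$

The series for $\Phi_+$ agrees with that of Iyer and Petters [16]. The inner edge of the direct image lies outside the disk of convergence. There we expand the integrand in $b$ instead:

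$$
\Phi_-=\sum_{j\ge0}\frac{[(2j)!]^2}{4^j\,j!\,(3j+1)!}\left(\frac b2\right)^{2j+1},\qquad b<b_c. \tag{24}
$$

**First order in $P$.** Equations (6) and (7) show that, in units $M-r_*=1$,

$$
V=x^2-2x^3+\beta x^4+O(P^2),\qquad\beta=4P .
$$

At this order the rays are those of a Reissner–Nordström black hole. Substitute $x=Z/(1+\beta Z/2)$ and then $Z=Y+\beta\epsilon$. Up to $O(\beta^2)$,

$$
d\phi=\frac{dY}{\sqrt{\epsilon-(1-6\beta\epsilon)Y^2+(2-\beta)Y^3}},
$$

which has the Schwarzschild form. Infinity is now at $Y=-\beta\epsilon$. The horizon lies a distance $2\beta\epsilon$ beyond the nonzero root of the new potential. Rescaling to the Schwarzschild problem and adding these end segments gives $\Phi_\pm\to\Phi_\pm+\beta\Delta_\pm$ at fixed $\delta$, where

$$
\Delta_\pm=\frac{1-\delta}{9}\,\Phi_\pm+\frac23\,\delta(1-\delta)\frac{d\Phi_\pm}{d\delta}+2c_\pm\sqrt{1-\delta}. \tag{25}
$$

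Denoting $\delta$-derivatives by subscripts, (19) then gives

$$
L_n^\pm\equiv\partial_\beta\log K_n^\pm=-\frac{\Delta_\delta}{\Phi_\delta}-\frac{\Delta}{\Phi_\delta}\left[\frac{k+3}{2(1-\delta)}-\frac{\Phi_{\delta\delta}}{\Phi_\delta}\right], \tag{26}
$$

$$
R_n^\pm(P)=R_n^\pm(0)\left[1+4P\,(L^\pm_n-L^\pm_{n+1})+O(P^2)\right]. \tag{27}
$$

Table I lists the values obtained by summing the first terms of (23) and (24).

| Edge | $n$ | $\delta$ | $1/\lvert\Phi_\delta\rvert$ | $L_n$ for $k=2$ |
|---|---|---|---|---|
| $-$ | 0 | $-2.3295$ | $3.4445$ | $-0.175$ |
| $-$ | 1 | $-0.073491$ | $0.073102$ | $0.259$ |
| $-$ | 2 | $-3.2195\times10^{-3}$ | $3.2141\times10^{-3}$ | $0.665$ |
| $-$ | 3 | $-1.3940\times10^{-4}$ | $1.3938\times10^{-4}$ | $1.021$ |
| $+$ | 1 | $0.29020$ | $0.29030$ | $0.314$ |
| $+$ | 2 | $0.012123$ | $0.012187$ | $0.501$ |
| $+$ | 3 | $5.2060\times10^{-4}$ | $5.2083\times10^{-4}$ | $0.831$ |

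**Table I.** Data at the edges of the Schwarzschild lensing bands.

## V. Imaging LQG black holes

Consider a geometrically thin, transparent disk seen face-on. Its matter is at rest or in circular motion with any angular velocity profile. The observed photons have no angular momentum about the axis, so the redshift factor $g$ depends only on $r$. Their emission angle to the disk normal obeys $\cos\theta_e=gb/\sqrt C$.

We let each crossing of the disk contribute an observed intensity $g^4I(r)(\cos\theta_e)^{k-2}$, where $I\ge0$ is arbitrary. The case $k=2$ is the prescription of [2,11]. The case $k=1$ includes the path length through an optically thin slab. Integrating over the screen,

$$
F_n=\int W(x)\,K(\phi_n,x)\,dx,\qquad W=2\pi\,g^{k+2}\,C^{1-k/2}\,I . \tag{28}
$$

The weight $W$ does not depend on $n$, so

$$
\frac{F_n}{F_{n+1}}=\frac{\int\rho_n(x)\,W(x)K(\phi_{n+1},x)\,dx}{\int W(x)K(\phi_{n+1},x)\,dx}. \tag{29}
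$$

This is a weighted mean of $\rho_n$, which is strictly monotone by Theorem 1. The mean therefore lies strictly between the values of $\rho_n$ at the edges of the disk. A narrow annulus at $x$ brings it arbitrarily close to $\rho_n(x)$, and mixtures of two annuli produce all intermediate values. This proves our main result.

**Theorem 2.** *Let $V$ be admissible up to $x_0$, and let $1\le k\le2$ and $n\ge0$. As $I$ ranges over all nonzero profiles of finite flux supported in $x_1<x<x_2\le x_0$, the ratio $F_n/F_{n+1}$ takes exactly the values in the open interval $(\rho_n(x_2),\rho_n(x_1))$. In particular, for self-dual black holes with $0\le P\le2/3$ and Reissner–Nordström black holes with $|Q|\le M$, every profile obeys*

$$
R_n^-<\frac{F_n}{F_{n+1}}<R_n^+ , \tag{30}
$$

*and neither bound can be improved.*

Table II gives these intervals.

| Ratio | Schwarzschild, $k=2$ | Schwarzschild, $k=1$ | First-order factors for $R_n^-,\ R_n^+$ ($k=2$) |
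|---|---|---|---|
| $F_0/F_1$ | $(2.78,\ \infty)$ | $(4.90,\ \infty)$ | $1-1.74P$ (lower end only) |
| $F_1/F_2$ | $(19.20,\ 54.44)$ | $(19.86,\ 46.14)$ | $1-1.62P,\quad 1-0.75P$ |
| $F_2/F_3$ | $(22.88,\ 24.09)$ | $(22.92,\ 23.95)$ | $1-1.42P,\quad 1-1.32P$ |
| $n\to\infty$ | $e^\pi\simeq23.14$ | $e^\pi\simeq23.14$ | $1-1.40P$ |

**Table II.** Range of the flux ratios over all profiles, with endpoints rounded. The $k=1$ column also bounds the ratio of the widths of consecutive images of any annulus.

Several consequences follow. The numbers quoted are for $k=2$.

**Ordering of profiles.** Suppose that $\tilde I/I$ increases with $r$. Then it is positively correlated with $\rho_n$ in the mean (29), by Chebyshev's integral inequality. Thus $\tilde I$ gives a ratio at least as large as $I$ does. For $P\le2/5$, (21) also shows that emission confined inside the photon sphere always gives $F_n/F_{n+1}<e^\gamma$. These two facts account for the tendency, visible in Table V of [11], for outer emission to raise the ratio and inner emission to lower it.

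**Maximal brightness of the rings.** Each $F_n/F_0$ approaches its supremum for emission at the horizon. The sharp bound on their sum is therefore

$$
\frac{1}{F_0}\sum_{n\ge1}F_n<\frac1{R_0^-}+\frac1{R_0^-R_1^-}+\cdots .
$$

For the Schwarzschild geometry the right-hand side is $0.379$. The photon rings thus carry less than $27.5\%$ of the total flux.

**Tests with the first two rings.** A measured $F_1/F_2$ is compatible with the Schwarzschild geometry, within this disk model, exactly when it lies in $(19.20,54.44)$. The ten profiles of [11] cover only the range $21.14$–$28.94$.

Read the luminosities tabulated in [11] as the fluxes (28). Then eighteen of its twenty LQG ratios can be reproduced exactly by a Schwarzschild black hole with a different profile. The other two are $19.11$ and $18.81$, for the profiles SU3 and SU6 at $P=0.08$. They lie below the Schwarzschild bound, so no profile can reproduce them.

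**Tests with higher rings.** By (20) and the strict monotonicity of $\gamma(P)$, any two distinct values of $P$ in $[0,2/3]$ have disjoint intervals (30) for all sufficiently large $n$. At first order in $P$, Table II shows that the intervals for $F_1/F_2$ overlap the Schwarzschild one throughout $P\le0.08$. Those for $F_2/F_3$ separate from it when $P\gtrsim0.04$. This threshold is an estimate, since we have not bounded the $O(P^2)$ terms.

**Inclined disks.** Let a static axisymmetric disk be seen at inclination $i<\pi/2$. Along each direction on the screen, the crossings occur at angles $\psi+n\pi$ with $|\psi-\pi/2|\le i$. Theorem 1 holds at every angle, so the averaging argument still applies when $x_0=x_h$. For $n\ge1$,

$$
\min_\psi\frac{K(\psi+n\pi,x_h)}{K(\psi+n\pi+\pi,x_h)}<\frac{F_n}{F_{n+1}}<\max_\psi\frac{K(\psi+n\pi,0)}{K(\psi+n\pi+\pi,0)} .
$$

We do not claim that these bounds are sharp for $i>0$.

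## VI. Conclusion and discussion

We have found the exact range of the flux ratio between consecutive images of a face-on thin disk, at every order and over all radial emission profiles. It follows from the identity (16), which turns two inequalities on the effective potential into strict monotonicity of the demagnification. The same two inequalities can be checked directly for other static, spherically symmetric black holes.

For self-dual black holes, the lowering of $F_1/F_2$ found in [11] is a profile-independent signature only when the ratio drops below $19.20$. The ratio $F_2/F_3$ is much more selective, as its Schwarzschild range is only about $5\%$ wide. If the metric (1) also describes the solar exterior, $P$ is constrained far more tightly [10], and rings of still higher order would be needed.

Some cases remain open. For $2/3<P<1$ our proof does not cover emission from $r_+<r<3r_*/2$. Radial infall, absorption and black hole spin also lie outside the model. Infall and absorption make the weight in (28) depend on $n$, while spin removes the planar motion on which the proof rests.
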